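\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}

\title{Thin layer analysis of the dynamics of highly charged double layers:\\ ion adsorption and surface conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Poisson--Nernst--Planck system with blocking electrodes when the Debye length $\e$ tends to zero and the voltage has the critical size $\log\frac1\e$. In this regime the double layers hold a positive fraction of the ions and carry a tangential current of order one. There are three contributions. The first is a derivation of the macroscopic dynamics, on arbitrary time intervals and for large data, in every dimension and for any number of species, valences and diffusivities. Along subsequences, solutions converge to a weak solution of a system that couples an electroneutral bulk to nonlinear diffusion equations on the electrodes. Only the counterions of highest valence are adsorbed. The second is a description of the layer out of equilibrium: on the scale $\e^2$ it has the Gouy--Chapman profile, and it is matched to the bulk by Grahame's relation. The third concerns binary electrolytes. We prove that no vacuum forms, and that for well-prepared data the whole family converges to the smooth positive solution of the limit system as long as there is one.
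\end{abstract}

\noindent{\footnotesize\textbf{Mathematics Subject Classification.} 35B25 $\cdot$ 35Q92 $\cdot$ 35K61 $\cdot$ 78A57.\\
\textbf{Keywords.} Poisson--Nernst--Planck system, Boundary concentration, Quasi-neutral limit, Surface conduction, Double layer capacitance.}

\tableofcontents

\section{Introduction}

A supercapacitor stores charge by moving ions from an electrolyte into thin electrical double layers (EDL) on its electrodes. C.-C. Lee \cite{Lee} analyzed the equilibrium of such a layer in a ball, when the total charges of cations and anions differ. He showed that the excess charge converges to a measure on the boundary, that the wall potential grows like $\log\frac1\e$, and that the capacitance comes from a sublayer of width $\e^2$, far thinner than the Debye length $\e$.

His equation is the steady state of the Poisson--Nernst--Planck (PNP) system. We ask the corresponding dynamical questions in a general domain: (i) by what law does the boundary measure form and move; (ii) does the sublayer keep its structure out of equilibrium; (iii) what relation between charge and voltage results?

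\subsection{Background and problem formulation}

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected smooth domain with outer normal $\nu$. There are $n$ species, with diffusivities $D_i>0$ and valences $z_i\neq0$, and we put
\[
q=\max_iz_i>0,\qquad -p=\min_iz_i<0 .
\]
The boundary is divided into cathodes $S_-$ and anodes $S_+$. Each is a union of components of $\pO$, and one may be empty. Set $z_*=q$ on $S_-$ and $z_*=-p$ on $S_+$, and let $I=I(x)=\{i:z_i=z_*(x)\}$ be the set of \emph{counterions of highest valence}. The concentrations $c_i$ and the potential $u$ satisfy
\begin{align}
&\partial_tc_i=D_i\nabla\cdot J_i,\quad J_i=\nabla c_i+z_ic_i\nabla u,\quad -\e^2\Delta u=\rho:=\sum_iz_ic_i&&\text{in }\Omega,\label{pnp}\\
&J_i\cdot\nu=0,\qquad u+\lambda_\e\e^2\partial_\nu u=V_\e:=v(t,x)-\frac2{z_*}\log\frac1\e&&\text{on }\pO.\label{bc}
\end{align}
The voltage $v$ is any smooth function, and the Stern layer parameter satisfies $0<\lambda_\e\to\lambda\in[0,\infty)$.

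Two cases are of special interest. If $n=2$, $S_+=\emptyset$ and $v$ is constant, the steady states solve the Robin problem (R) of \cite{Lee} with unit permittivity, up to an additive constant. If both $S_\pm$ are present, the system describes a capacitor under the voltage $(\frac2p+\frac2q)\log\frac1\e+O(1)$.

Let us review related work. The second case is the strongly nonlinear regime of Bazant, Thornton and Ajdari \cite{BTA}, in which the layers take up salt from the bulk. Conduction along highly charged layers goes back to Bikerman \cite{Bik}. Macroscopic surface laws were obtained by formal asymptotics in \cite{BTA,CB,SY}, and the limit system below is of the type predicted there.

The rigorous results that we know concern layers holding a vanishing fraction of the ions, or equilibrium. Quasi-neutral limits were proved in \cite{GLMS,JP,WXM}, with no charge left on the boundary in the limit. Stability of boundary layers in one dimension was studied in \cite{HL}, interior electroneutrality at large times in \cite{CIL}, and relaxation to Boltzmann states with bounded potential in \cite{Abdo}. Lyu and Lin \cite{LL} expanded neutral steady states in general smooth domains at bounded voltage. We know of no earlier proof of the dynamical limit in the regime \eqref{bc}.

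Throughout, $C$ denotes constants independent of $\e$. We fix $a>0$ so small that $(x,y)\mapsto x-y\nu(x)$ is a diffeomorphism on $\pO\times[0,2a]$, and a prime denotes $\partial_y$. The symbol $\nabla_S$ is the gradient on $\pO$.

\subsection{Some physical quantities}

We write
\[
P=\sum_ic_i,\qquad Z=\sum_iz_i^2c_i,\qquad \sigma=-\e^2\partial_\nu u,\qquad g_i=2\nabla\sqrt{c_i}+z_i\sqrt{c_i}\,\nabla u .
\]
Thus $P$ and $Z$ are comparable, $J_i=\sqrt{c_i}\,g_i$, and $u=V_\e+\lambda_\e\sigma$ on $\pO$. The free energy and its dissipation are
\[
\cE_\e=\sum_i\int_\Omega(c_i\log c_i-c_i)+\frac{\e^2}2\int_\Omega|\nabla u|^2+\int_{\pO}\Big(V_\e\sigma+\frac{\lambda_\e}2\sigma^2\Big),\qquad
\cD_\e=\sum_iD_i\int_\Omega|g_i|^2 .
\]

\begin{definition}\label{def1}
A \emph{solution} of \eqref{pnp}--\eqref{bc} on $[0,T]$ consists of functions $c_i\ge0$, weakly continuous in time with values in $L^1$, and a potential $u$, such that:
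\begin{itemize}
\item $\sqrt{c_i}\in L^2(0,T;H^1)$, $u\in L^2(0,T;H^2)$ and $\sqrt{c_i}\,\nabla u\in L^2$;
\item the Poisson problem holds, and the continuity equations hold against all test functions in $C^1([0,T]\times\overline\Omega)$;
\item for almost every $t$,
\begin{equation}\label{ei}
\cE_\e(t)+\int_0^t\cD_\e\le\cE_\e(0)+\int_0^t\!\!\int_{\pO}\sigma\,\partial_tv .
\end{equation}
\end{itemize}
\end{definition}

Strong solutions satisfy \eqref{ei} with equality. For time-independent $v$ they are global when $N=2$ \cite{BFS}, and when $N=3$ and $n=2$ \cite{FLee}. For global weak solutions with any number of species see \cite{BFPR}. No existence theorem is used in our proofs.

\medskip\noindent\textbf{Organization of the paper.} Section~\ref{s2} states the results. Section~\ref{s3} contains the uniform estimates, and Section~\ref{s4} the boundary concentration. Section~\ref{s5} analyzes the layer and completes the proof of Theorem~\ref{main}. Binary electrolytes are treated in Section~\ref{s6}, and the capacitance in Section~\ref{s7}.

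\section{Overview of the main results and applications}\label{s2}

\subsection{The bulk--surface limit}

The limit has bulk concentrations $c_i$ and surface concentrations $\Gamma_i$, with $\Gamma_i=0$ for $i\notin I$. Put $\Gamma=\sum_i\Gamma_i$. In classical form, the limit system is
\begin{align}
&\partial_tc_i=D_i\nabla\cdot J_i,\quad J_i=\nabla c_i+z_ic_i\nabla u,\quad\sum_iz_ic_i=0&&\text{in }\Omega,\label{L1}\\
&\partial_t\Gamma_i=D_i\nabla_S\cdot j_i-D_iJ_i\cdot\nu&&\text{on }\pO,\label{L2}\\
&c_i\,e^{z_*u}=\tfrac12z_*^2\,\Gamma_i\Gamma\,e^{z_*v+\lambda z_*^2\Gamma}\quad(i\in I)&&\text{on }\pO,\label{L3}
\end{align}
with the surface flux
\begin{equation}\label{j}
j_i=\nabla_S\Gamma_i+\frac{\Gamma_i}\Gamma\nabla_S\Gamma+\Gamma_i\nabla_S\big(z_*v+\lambda z_*^2\Gamma\big).
\end{equation}
Equation \eqref{L3} is a form of Grahame's relation \cite{Gr}. The second term in \eqref{j} comes from the field inside the layer; for a single counterion it doubles the surface diffusivity. The limit energy and dissipation are
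\begin{align*}
\cE_0&=\sum_i\int_\Omega(c_i\log c_i-c_i)+\int_{\pO}\Big[\sum_{i\in I}\Gamma_i\Big(\log\frac{z_*^2\Gamma_i\Gamma}2-2\Big)+z_*v\Gamma+\frac\lambda2z_*^2\Gamma^2\Big],\\
\cD_0&=\sum_iD_i\Big(\int_\Omega\frac{|J_i|^2}{c_i}+\int_{\pO}\frac{|j_i|^2}{\Gamma_i}\Big),
\end{align*}
where $0/0=0$.

A potential has no meaning where $P=0$. In the weak formulation we therefore use a field $E$ in place of $\nabla u$ and impose Kirchhoff's voltage law. Summing \eqref{L3} over $i$ gives the wall value
\begin{equation}\label{uS}
u^S=\frac1{z_*}\log\frac{z_*^2\Gamma^2}{2\sum_{i\in I}c_i}+v+\lambda z_*\Gamma\ \in[-\infty,\infty],
\end{equation}
which is defined unless the numerator and the denominator both vanish.

A \emph{loop} is a closed polygon in $\Omega$. A \emph{bridge} from $x\in\pO$ to $\tilde x\in\pO$ consists of a normal segment of length less than $a$ leaving $x$, a polygon in $\Omega$, and such a normal segment arriving at $\tilde x$. For these paths, ``almost every'' refers to Lebesgue measure in $t$ and the interior vertices. Sobolev functions are absolutely continuous on almost every path. A path is \emph{conducting} if $P>0$ on it, endpoints included.

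\begin{definition}\label{def2}
A \emph{weak solution} of \eqref{L1}--\eqref{L3} consists of weakly continuous nonnegative measures $m_i(t)$ on $\overline\Omega$, equal to $c_i\,dx+\Gamma_i\,dS$ for almost every $t$, and a field $E$ on $\{P>0\}$, with the following properties.
\begin{itemize}
\item[(W1)] $\sqrt{c_i}\in L^2(0,T;H^1(\Omega))$ and $\sqrt{\Gamma_i}\in L^2(0,T;H^1(\pO))$. Moreover $\sum_iz_ic_i=0$, $\Gamma_i=0$ for $i\notin I$, and $\Gamma_ic_k=\Gamma_kc_i$ on $\pO$ for $i,k\in I$.
\item[(W2)] With $J_i=\nabla c_i+z_ic_iE$ and $j_i$ given by \eqref{j}, we have $\cD_0\in L^1(0,T)$. For all $\zeta\in C^1([0,T]\times\overline\Omega)$ and all $t$,
\[
\Big[\int\zeta\,dm_i\Big]_0^t=\int_0^t\Big(\int\partial_t\zeta\,dm_i-D_i\int_\Omega J_i\cdot\nabla\zeta-D_i\int_{\pO}j_i\cdot\nabla_S\zeta\Big).
\]
\item[(W3)] $\oint_\gamma E=0$ on almost every conducting loop. On almost every conducting bridge at whose ends $u^S$ is defined, $u^S(\tilde x)=u^S(x)+\int_\gamma E$.
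\end{itemize}
\end{definition}

For smooth positive $c_i$ and $\Gamma_i$ $(i\in I)$ this is equivalent to \eqref{L1}--\eqref{L3}.

\begin{theorem}\label{main}
Let $T>0$, and let $(c^\e,u^\e)$ be solutions of \eqref{pnp}--\eqref{bc} on $[0,T]$ with
\[
e_0:=\limsup_{\e\downarrow0}\cE_\e(0)<\infty .
\]
Every sequence $\e\downarrow0$ has a subsequence along which the following hold, for some weak solution of \eqref{L1}--\eqref{L3}.
\begin{itemize}
\item[(I)] \textup{(Concentration.)} For every $t$, $c_i^\e(t)\,dx\rightharpoonup m_i(t)$ as measures on $\overline\Omega$. Moreover $c_i^\e\to c_i$ in $L^1((0,T)\times K)$ for compact $K\subset\Omega$, and $J_i^\e\,dx\,dt\rightharpoonup(J_i\,dx+j_i\,dS)\,dt$.
\item[(II)] \textup{(Layer structure.)} Put $\kappa=\frac12z_*^2\Gamma$. In measure on $(0,T)\times\pO$, and uniformly for bounded $s\ge0$, we have $\sigma^\e\to z_*\Gamma$ and
\begin{align}
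\cC_i^\e(s):=\e^2c_i^\e(t,x-\e^2s\nu)&\to\cC_i(s):=\frac{\kappa\Gamma_i}{(1+\kappa s)^2},\label{p1}\\
\Phi^\e(s):=u^\e(t,x-\e^2s\nu)-u^\e(t,x)&\to\Phi(s):=\frac2{z_*}\log(1+\kappa s).\label{p2}
\end{align}
\item[(III)] \textup{(Energy.)} For almost every $t$,
\begin{equation}\label{ei0}
\cE_0(t)+\int_0^t\cD_0\le e_0+\int_0^t\!\!\int_{\pO}z_*\Gamma\,\partial_tv .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[Admissible data]\label{data}
The electrostatic part of $\cE_\e$ is the minimum, over fields $\mathbf D$ with $\nabla\cdot\mathbf D=\rho$, of
\[
\frac1{2\e^2}\int_\Omega|\mathbf D|^2+\int_{\pO}\Big(V_\e\,\mathbf D\cdot\nu+\frac{\lambda_\e}2(\mathbf D\cdot\nu)^2\Big).
\]
Indeed this functional is convex, and $-\e^2\nabla u$ is a critical point.

(a) Taking $\mathbf D=0$, we see that \emph{all fixed electroneutral data of finite entropy are admissible}, with $e_0\le\cE_0(0)$. So the theorem describes the charging of an uncharged capacitor after the large voltage is switched on.

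(b) Let $c_i$ be smooth, positive and neutral, and let $\Gamma_i$ $(i\in I)$ be smooth and positive. Let $\omega\,dS\,dy$ be the volume element, and let $\chi(y)$ be a nonincreasing cutoff equal to $1$ near $0$. Take
\[
\mathbf D=\frac{z_*\Gamma\chi(y)}{\omega\,(1+\kappa y/\e^2)}\,\nu,\qquad c_i^\e=c_i+\frac{\Gamma_i}{z_*\Gamma}\nabla\cdot\mathbf D .
\]
The terms $\pm2\Gamma\log\frac1\e$ in the energy cancel, and the integrals in \eqref{ints} give $e_0\le\cE_0(0)$. So charged initial layers are admissible as well.
\end{remark}

\subsection{Binary electrolytes}

Let $n=2$, $z_1=-p$, $z_2=q$, and write $c=pc_1=qc_2$ in the limit.

\begin{theorem}\label{bin}
Consider a limit given by Theorem~\ref{main} with $n=2$ and $m_1(0)(\Omega)>0$. Assume that $S_-$ and $S_+$ are both nonempty, or that the total charge $\sum_iz_im_i(0)(\overline\Omega)$ is not zero.
\begin{itemize}
\item[(I)] \textup{(No vacuum.)} The function $c$ is a positive solution of
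\[
\partial_tc=D\Delta c\quad\text{in }(0,T)\times\Omega,\qquad D=\frac{(p+q)D_1D_2}{pD_1+qD_2}.
\]
For almost every $t$, both $c$ and $\Gamma$ are positive almost everywhere on $\pO$, and $E=\nabla u$ for some $u\in W^{1,1}(\Omega)$ whose trace satisfies \eqref{L3}.
\item[(II)] \textup{(Weak--strong uniqueness.)} Suppose that \eqref{L1}--\eqref{L3} has a solution $(\bar c,\bar\Gamma,\bar u)$, smooth on $[0,T]\times\overline\Omega$, with $\bar c,\bar\Gamma>0$. Suppose that $c_i^\e(0)$ converges to its initial measures, and that $e_0$ is at most its initial energy. Then the limit is this solution. Hence the whole family converges.
\end{itemize}
\end{theorem}

We do not prove uniqueness of general weak solutions, global smoothness of the limit, or a rate of convergence.

\subsection{Main difficulty and analysis techniques}

The concentrations reach $\e^{-2}$ at the wall, and large data give no lower bound for them nearby. The main danger is a microscopic depletion zone between the layer and the bulk. Such a zone would be an insulator invisible in the limit, and \eqref{L3} would fail. We use three ideas.

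First, we expand the dissipation and use the Poisson equation in the cross term, as in \cite{GLMS,JP}, but only along vector fields tangent to $\pO$. Such conormal fields are familiar from viscous boundary layers \cite{MR}. This gives uniform tangential estimates, and reduces the problem to one on each normal line.

Second, on a normal line the electric field solves a linear Schr\"odinger equation. It is therefore the sum of a monotone function and a controlled remainder.

Third, we combine this monotonicity with the balance of osmotic and electric pressure. The balance is the contact theorem \cite{HBL}, and it plays the role of the Poho\v{z}aev identity in \cite{Lee}. Together they exclude the depletion zone. No approximate solution has to be constructed.

\section{Preliminary estimates}\label{s3}

In this section we omit the superscript $\e$ and assume $\cE_\e(0)\le C$. Changing the signs of $u$, $v$ and the $z_i$ exchanges $S_-$ and $S_+$. So, here and in Section~\ref{s5}, computations near the wall are written for $S_-$, where $z_*=q$.

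\subsection{The energy estimate}

Extend $v$ smoothly to $\overline\Omega$. Let $\chi_0(y)\in[0,1]$ be a cutoff equal to $1$ on $[0,a]$ and supported in $[0,2a)$. Put
\[
\psi=v-\frac{2\chi_0(y)}{z_*}\log\frac{y+\e}{y+\e^2},\qquad w_i=e^{-z_i\psi},\qquad H(c|w)=c\log\frac cw-c+w\ge0 .
\]
Then $\psi=V_\e$ on $\pO$. Near $S_-$ we have $w_i\le C+C(\e/(y+\e^2))^{2z_i^+/q}$ and $|\psi'|\le C/(y+\e^2)$. Hence
\begin{equation}\label{R}
\mathcal R_\e:=\sum_i\int_\Omega w_i+\frac{\e^2}2\int_\Omega|\nabla\psi|^2\le C,\qquad
\limsup_{\e\downarrow0}\ \sup_{t,\ x:\,i\notin I(x)}\int_0^\delta w_i\,dy\le C\delta .
\end{equation}
Young's inequality gives, for measurable $U\subset\Omega$ and $L>0$,
\begin{equation}\label{young}
L\int_Uc_i\le\int_\Omega H(c_i|w_i)+e^L\int_Uw_i .
\end{equation}

\begin{lemma}\label{en}
For almost every $t$,
\[
\sum_i\int_\Omega\big(c_i+H(c_i|w_i)\big)+\e^2\int_\Omega|\nabla u|^2+\lambda_\e\int_{\pO}\sigma^2\le C,\qquad
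\Big|\int_{\pO}\sigma\zeta\Big|\le C\|\zeta\|_{C^1(\overline\Omega)} .
\]
Also $\int_0^T\cD_\e\le C$.
\end{lemma}

\begin{proof}
The Poisson equation says that
\begin{equation}\label{poi}
\int_\Omega\rho\zeta=\e^2\int_\Omega\nabla u\cdot\nabla\zeta+\int_{\pO}\sigma\zeta .
\end{equation}
Taking $\zeta=\psi$ and completing the square gives
\begin{equation}\label{split}
\cE_\e+\mathcal R_\e=\sum_i\int_\Omega H(c_i|w_i)+\frac{\e^2}2\int_\Omega|\nabla(u-\psi)|^2+\frac{\lambda_\e}2\int_{\pO}\sigma^2 .
\end{equation}
At $t=0$, this and \eqref{young} bound the masses, which are conserved. By \eqref{poi}, $|\int_{\pO}\sigma\zeta|\le C\|\zeta\|_{C^1}(1+\e^2\int|\nabla u|^2)$. Apply this with $\zeta=\partial_tv$ in \eqref{ei}, and use \eqref{split} and Gronwall's lemma.
\end{proof}

\subsection{Tangential estimates}

\begin{lemma}\label{con}
Let $X$ be a smooth vector field on $\overline\Omega$ with $X\cdot\nu=0$ on $\pO$, and write $Xf=X\cdot\nabla f$. For almost every $t$,
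\[
\int_\Omega\Big(\sum_i|X\sqrt{c_i}|^2+P|Xu|^2+\e^2|\nabla Xu|^2\Big)+\lambda_\e\int_{\pO}|X\sigma|^2\le C_X(1+\cD_\e).
\]
\end{lemma}

\begin{proof}
Put $w=Xu\in H^1$. Expanding the squares gives
\begin{equation}\label{expand}
\sum_i|X\cdot g_i|^2=4\sum_i|X\sqrt{c_i}|^2+Zw^2+2wX\rho ,
\end{equation}
and each term is integrable. For smooth $\zeta$ we have $\int\zeta X\rho=-\int\rho\,\nabla\cdot(\zeta X)$, because $X$ is tangent to $\pO$. Use \eqref{poi} with the test function $\nabla\cdot(\zeta X)$, and integrate by parts along $X$ in $\Omega$ and on $\pO$. With $\beta=\nu\cdot(DX)\nu$ we obtain
\[
\int_\Omega\zeta X\rho=\e^2\int_\Omega\nabla w\cdot\nabla\zeta+\int_{\pO}\zeta(X\sigma-\beta\sigma)+O\Big(\e^2\int_\Omega|\nabla u|\,(|\nabla\zeta|+|\zeta|)\Big).
\]
Here $\sigma=(u-V_\e)/\lambda_\e\in H^{3/2}(\pO)$. The formula extends to $\zeta\in H^1\cap L^\infty$ by density. It extends to $\zeta=w$ by truncation, since $wX\rho\in L^1$.

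On $\pO$ we have $w=Xv+\lambda_\e X\sigma$. Move the derivative in $\int Xv\,X\sigma$ onto $v$, and use Lemma~\ref{en}. This gives
\[
\int_\Omega wX\rho\ge\frac{\e^2}2\int_\Omega|\nabla w|^2+\frac{\lambda_\e}2\int_{\pO}|X\sigma|^2-C .
\]
Insert this in the integral of \eqref{expand}.
\end{proof}

We apply the lemma to three kinds of fields: those with compact support in $\Omega$; the field $\chi_0y\,\partial_y$; and the fields $\chi_0X_k$, where $X_1,X_2,\dots$ is a finite family spanning $T\pO$, extended independently of $y$.

In the collar, $\Delta-\partial_y^2$ is a smooth linear combination of $\partial_y$, $X_k$ and $X_kX_l$. So on each normal line
\begin{equation}\label{line}
-\e^2u''=\rho+\e f,\qquad f:=\e(\Delta u-u''),
\end{equation}
and $f$ is bounded in $L^2((0,T)\times\pO\times(0,a))$. Define
\[
K_\e(t,x)=\int_0^a\Big[P+\e^2u'^2+f^2+\sum_i|g_i|^2+y^2\Big(\sum_i|(\sqrt{c_i})'|^2+Pu'^2+\e^2u''^2\Big)\Big]dy .
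\]
Lemmas \ref{en} and \ref{con} give
\begin{equation}\label{K}
\int_0^T\!\!\int_{\pO}K_\e\le C .
\end{equation}

We shall use this bound through an elementary principle.

\medskip\noindent$(*)$ \emph{Let $K_\e\ge0$ be a bounded sequence in $L^1$ of a finite measure space. At almost every point, $K_\e$ is bounded along some subsequence. If, at almost every point, $f_\e\to f$ along every subsequence on which $K_\e$ is bounded, then $f_\e\to f$ in measure.}

\medskip\noindent The first assertion is Fatou's lemma. For the second, $1_{\{K_\e\le L\}}\min\{1,|f_\e-f|\}\to0$ almost everywhere, while $\{K_\e>L\}$ has measure at most $C/L$.

\section{Concentration phenomenon described by surface measures}\label{s4}

From now on, $c_i$, $P$, $Z$, $J_i$ without a superscript denote limits. We pass to subsequences without comment.

\medskip\noindent\textbf{Step 1. The measures.} We have $\|J_i^\e\|_{L^1(\Omega)}\le C\cD_\e^{1/2}$. So $t\mapsto\int\zeta c_i^\e$ is equicontinuous for $\zeta\in C^1(\overline\Omega)$, and $c_i^\e(t)\,dx\rightharpoonup m_i(t)$ for every $t$, with $m_i$ weakly continuous.

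On compact subsets of $\Omega$ the $w_i$ are bounded. Hence, by \eqref{young}, $m_i$ has a density $c_i$ in $\Omega$. By \eqref{young} and the second part of \eqref{R}, $m_i$ does not charge the part of $\pO$ where $i\notin I$.

\medskip\noindent\textbf{Step 2. Strong convergence.} For $\chi\in C^1_c([0,a))$ put $F_i^\e(t,x)=\int_0^a\chi c_i^\e\,dy$. By Lemma~\ref{con}, $F_i^\e$ is bounded in $L^2(0,T;W^{1,1}(\pO))$. It converges weakly for each $t$. Compactness of $W^{1,1}\subset L^1$ gives
\[
\|F\|_{L^1}\le\delta\|F\|_{W^{1,1}}+C_\delta\|F\|_{(C^1)^*},
\]
so $F_i^\e$ is Cauchy in $L^1((0,T)\times\pO)$. It follows that the boundary part of $m_i$ has a density $\Gamma_i$, and
\begin{equation}\label{F}
F_i^\e\to\chi(0)\Gamma_i+\int_0^a\chi c_i\,dy\qquad\text{in }L^1((0,T)\times\pO).
\end{equation}
The same argument shows that $c_i^\e\to c_i$ in $L^1((0,T)\times K)$ for compact $K\subset\Omega$.

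For $0\le\chi\le1$ we have $|X_k\sqrt{F_i^\e}|^2\le\int_0^a|X_k\sqrt{c_i^\e}|^2dy$. Letting $\e\to0$, and then shrinking the support of $\chi$ with $\chi(0)=1$, we obtain $\sqrt{\Gamma_i}\in L^2(0,T;H^1(\pO))$.

Lemma~\ref{con} also shows that $\rho^\e=-\e^2\Delta u^\e\to0$ in $L^2((0,T)\times K)$. Thus $\sum_iz_ic_i=0$.

\medskip\noindent\textbf{Step 3. The bulk fluxes.} By Lemma~\ref{con}, $\nabla\sqrt{c_i^\e}\rightharpoonup\nabla\sqrt{c_i}$ and $\sqrt{P^\e}\,\nabla u^\e\rightharpoonup G$ in $L^2((0,T)\times K)$, for some $G$. The factors $\sqrt{c_i^\e}$ and $c_i^\e/\sqrt{P^\e}$ converge strongly there. With $E=G/\sqrt P$ on $\{P>0\}$ we conclude that
\[
J_i^\e\rightharpoonup J_i=\nabla c_i+z_ic_iE\qquad\text{in }L^1((0,T)\times K).
\]
For $\theta>0$ define
\begin{equation}\label{Eth}
E^\e_\theta=\frac{\sum_iz_iJ_i^\e}{\max\{Z^\e,\theta\}},\qquad\text{so that}\qquad|E_\theta^\e|^2\le\frac1\theta\sum_i|g_i^\e|^2 .
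\end{equation}
This is a combination of the $g_i^\e$ whose coefficients are bounded and converge almost everywhere. Hence $E_\theta^\e$ converges weakly in $L^2((0,T)\times\Omega)$ to $\sum_iz_iJ_i/\max\{Z,\theta\}$. The limit equals $E$ on $\{Z>\theta\}$.

\medskip\noindent\textbf{Step 4. The surface fluxes.} The fluxes are bounded in $L^2(0,T;L^1)$. So they converge as measures on $[0,T]\times\overline\Omega$, with no concentration in time.

The functional $(m,J)\mapsto\int|dJ/dm|^2dm$, defined to be $+\infty$ unless $J\ll m$, is weakly lower semicontinuous \cite[Theorem 2.34]{AFP}. Hence the boundary part of the limit flux has a density $j_i$ that vanishes where $\Gamma_i=0$. With this $j_i$ in the definition of $\cD_0$,
\begin{equation}\label{lsc}
\int_0^t\cD_0\le\liminf_{\e\downarrow0}\int_0^t\cD_\e .
\end{equation}
Neutrality gives $\sum_i|J_i|^2/c_i=4\sum_i|\nabla\sqrt{c_i}|^2+Z|E|^2$. Therefore $\sqrt{c_i}\in L^2(0,T;H^1(\Omega))$, up to the boundary.

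Passing to the limit in the continuity equations gives the identity in (W2), with $j_i\cdot\nabla\zeta$ in the last term. Test it with $\delta\vartheta(y/\delta)\zeta$, where $\vartheta$ has compact support, $\vartheta(0)=0$ and $\vartheta'(0)=1$. Letting $\delta\to0$ shows that $j_i\cdot\nu=0$.

It remains to prove \eqref{j}, the last relation in (W1), the law (W3), and parts (II) and (III) of Theorem~\ref{main}.

\section{Thin boundary layer structures and the surface laws}\label{s5}

\subsection{Analysis on a normal line}

In this subsection $(t,x)$ is fixed, all functions depend on $y\in(0,a)$, and vectors are replaced by their $y$-components.

\begin{lemma}\label{1d}
Along a sequence $\e\downarrow0$, let $\sqrt{c_i^\e}\in H^1(0,a)$ and $u^\e\in H^2(0,a)$ satisfy \eqref{line}, the bound $K_\e\le C$, and
\[
u^\e(0)=v-\frac2q\log\frac1\e+\lambda_\e\sigma^\e,\qquad\sigma^\e=\e^2(u^\e)'(0).
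\]
Assume that $c_i^\e\,dy\rightharpoonup\Gamma_i\delta_0+c_i\,dy$ against $C_c([0,a))$, where $\sqrt{c_i}\in H^1(0,a)$, $\sum_iz_ic_i=0$, and $\Gamma_i=0$ if $z_i\ne q$.
\begin{itemize}
\item[(I)] $\sigma^\e\to q\Gamma$, and \eqref{p1}--\eqref{p2} hold locally uniformly, together with $\partial_s\Phi^\e\to\partial_s\Phi$.
\item[(II)] Suppose that $Z>\theta>0$ on $[0,y_0]$, where $0<y_0<a$. Then $\Gamma_ic_k(0)=\Gamma_kc_i(0)$ for $i,k\in I$. Moreover
\[
\omega_\e:=u^\e(y_0)-\int_0^{y_0}E_\theta^\e\,dy\ \longrightarrow\ u^S\quad\text{in }[-\infty,\infty],
\]
whenever $u^S$ is defined by \eqref{uS}.
\end{itemize}
\end{lemma}

\begin{proof}
Write $u$, $g_i$, $f$ without the superscript. On each $[\delta,a]$ the functions $\sqrt{c_i^\e}$ are bounded in $H^1$. So they converge uniformly there, and $\rho^\e\to0$ uniformly there.

Since $\rho^\e/\e=-\e u''-f$, the bound on $K_\e$ gives a point $a_\e\in(a/2,a)$ at which
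\begin{equation}\label{end}
P^\e+\e^2u'^2+(\rho^\e/\e)^2\le C .
\end{equation}

\emph{Step 1. Pressure balance.} Put $\Pi=P^\e-\frac12\e^2u'^2$. Using $(c_i^\e)'=\sqrt{c_i^\e}\,g_i-z_ic_i^\e u'$ and \eqref{line}, we find
\begin{equation}\label{Pi}
\Pi'=\sum_i\sqrt{c_i^\e}\,g_i+\e u'f .
\end{equation}
The right side is bounded in $L^1$. With \eqref{end} this gives $|\Pi|\le C$ on $[0,a_\e]$.

\emph{Step 2. The sublayer.} Integrating \eqref{line} gives
\[
\sigma^\e-\e^2u'(y)=\int_0^y\rho^\e+O(\e).
\]
Taking $y=a_\e$ shows that $\sigma^\e\to q\Gamma$. It follows that $\e^2u'$ is uniformly bounded, and so is $\e^2P^\e=\frac12(\e^2u')^2+\e^2\Pi$.

In the variable $s=y/\e^2$ the equations become
\[
\partial_s\sqrt{\cC_i^\e}+\tfrac12z_i\sqrt{\cC_i^\e}\,\partial_s\Phi^\e=O(\e^2),\qquad
\partial_s^2\Phi^\e+\sum_iz_i\cC_i^\e=O(\e^2),
\]
with errors measured in $L^2(ds)$. So $\cC_i^\e$ and $\partial_s\Phi^\e$ are precompact for locally uniform convergence. Any limit satisfies
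\[
\cC_i=\cC_i(0)e^{-z_i\Phi},\quad\sum_i\cC_i=\tfrac12(\partial_s\Phi)^2,\quad\partial_s^2\Phi=-\sum_iz_i\cC_i,\quad\partial_s\Phi(0)=q\Gamma .
\]
By Fatou's lemma, $\int_0^\infty\cC_i\le\Gamma_i$. Thus only species with $z_i=q$ occur, and $\partial_s^2\Phi=-\frac q2(\partial_s\Phi)^2$. This gives \eqref{p2} and $\int_0^\infty\sum_i\cC_i=\Gamma$. Equality must therefore hold in each inequality $\int\cC_i\le\Gamma_i$, which gives \eqref{p1}. Part (I) is proved.

\emph{Step 3. Splitting the field.} We have $(\rho^\e)'+Z^\e u'=\sum_iz_i\sqrt{c_i^\e}\,g_i$. Hence, for $\zeta\in H^1(0,a_\e)$ with $\zeta(0)=0$,
\[
\int_0^{a_\e}\big(\e^2u''\zeta'+Z^\e u'\zeta\big)
=-\rho^\e(a_\e)\zeta(a_\e)+\int_0^{a_\e}\Big(\zeta\sum_iz_i\sqrt{c_i^\e}\,g_i-\e f\zeta'\Big).
\]
By \eqref{end}, the right side is at most $C\big(\int\e^2\zeta'^2+Z^\e\zeta^2\big)^{1/2}$. Let $b$ solve the same variational equation as $u'$, but with $b(0)=0$. Then
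\begin{equation}\label{b}
\int_0^{a_\e}\big(\e^2b'^2+Z^\e b^2\big)\le C,\qquad\e|b|\le C .
\end{equation}
The difference $k=u'-b$ solves $\e^2k''=Z^\e k$ with $k'(a_\e)=0$ and $k(0)=\sigma^\e/\e^2$. Therefore \emph{$k$ has the sign of $\sigma^\e$, and $|k|$ is nonincreasing}.

\emph{Step 4. There is no depletion zone.} Assume the hypothesis of (II). By Step 1 and \eqref{b}, we can fix $L$ such that $P^\e\ge1$ wherever $\e|k|>L$. By monotonicity, the remaining set $\{\e|k|\le L\}$ is empty or an interval ending at $a_\e$. On it, $\e u'$ and $P^\e$ are bounded, so \eqref{Pi} bounds $\Pi'$ in $L^2$. Since $P^\e\ge\Pi$, for $\delta<a/2$ we get
\[
P^\e\ge\min\{1,\ \Pi(\delta)-C\sqrt\delta\}\qquad\text{on }[0,\delta],
\]
with $C$ independent of $\delta$.

Fix a small $\delta<y_0$. Near $y=\delta$, $P^\e$ is bounded below, so $u'$ and $\e u''$ are bounded in $L^2$ there. Thus $\e u'(\delta)\to0$ and $\Pi(\delta)\to P(\delta)$. As $P$ is continuous and $P(0)>0$, we conclude that $P^\e$ is bounded below on a fixed interval $[0,\delta_0]$ for small $\e$. By \eqref{b},
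\begin{equation}\label{bsmall}
\int_0^\delta|b|\le C\sqrt\delta\qquad(\delta\le\delta_0).
\end{equation}

\emph{Step 5. Matching.} On $[\delta,y_0]$ we have $Z^\e>\theta$ for small $\e$, so $u'-E^\e_\theta=-(\rho^\e)'/Z^\e$. The integral of this function tends to zero: integrate by parts, and use that $\rho^\e\to0$ uniformly while $Z^\e$ is bounded in $H^1$. With \eqref{Eth},
\begin{equation}\label{om}
|u(\delta)-\omega_\e|\le C\sqrt\delta+o(1).
\end{equation}
Take any subsequence along which $\omega_\e\to\omega\in[-\infty,\infty]$, and along which either $\sigma^\e<0$ or $\sigma^\e\ge0$.

If $\sigma^\e<0$, then $\Gamma=0$ by (I). Also $k\le0$, so $u(\delta)\le u(0)+C\to-\infty$ and $\omega=-\infty$.

If $\sigma^\e\ge0$, then $k\ge0$, and \eqref{bsmall} gives $u\le u(\delta)+C$ on $[0,\delta]$. For $i\in I$ the function $\alpha_i=\sqrt{c_i^\e}\,e^{qu/2}$ satisfies $\alpha_i'=\frac12g_ie^{qu/2}$. Hence
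\[
\Big|\sqrt{c_i^\e(\delta)}-\alpha_i(0)e^{-qu(\delta)/2}\Big|\le C\sqrt\delta .
\]
By (I) and the boundary condition,
\[
\alpha_i(0)^2\to A_i:=\tfrac12q^2\Gamma_i\Gamma e^{qv+\lambda q^2\Gamma}.
\]
Let $\e\to0$ and then $\delta\to0$, using \eqref{om}. There are three cases:
\begin{itemize}
\item if $\omega$ is finite, then $c_i(0)e^{q\omega}=A_i$ for all $i\in I$;
\item if $\omega=+\infty$, then $c_i(0)=0$ for all $i\in I$;
\item if $\omega=-\infty$, then $\Gamma=0$.
\end{itemize}
In every case $\Gamma_ic_k(0)=\Gamma_kc_i(0)$, and $\omega=u^S$ whenever $u^S$ is defined.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Pass to a subsequence for which \eqref{F} holds almost everywhere, for a countable dense family of functions $\chi$. Then, for almost every $(t,x)$, Lemma~\ref{1d} applies along every subsequence on which $K_\e(t,x)$ is bounded. By \eqref{K} and $(*)$ we obtain Theorem~\ref{main}(II), and also $\partial_s\Phi^\e\to\partial_s\Phi$ in the same sense. We obtain $\Gamma_ic_k=\Gamma_kc_i$ as well; this relation is trivial where the trace of $P$ vanishes.

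We shall use the integrals
\begin{equation}\label{ints}
\begin{gathered}
\int_0^\infty\cC_i=\Gamma_i,\qquad\int_0^\infty\frac{(\partial_s\Phi)^2}2=\Gamma,\\
\int_0^\infty\frac{s\,\cC_i}{1+\kappa s}=\frac{\Gamma_i}{2\kappa},\qquad
\int_0^\infty\cC_i\log\cC_i=\Gamma_i\log(\kappa\Gamma_i)-2\Gamma_i .
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 1. The surface flux.} Let $X$ be one of the $X_k$, let $i\in I$, and let $\zeta(t,x)$ be smooth. Let $\chi_\delta(y)\in[0,1]$ equal $1$ near $0$ and vanish for $y\ge\delta$. Then
\[
\iint\zeta X\cdot j_i=\lim_{\delta\to0}\lim_{\e\to0}\iiint\zeta\chi_\delta\big(Xc_i^\e+qc_i^\e Xu^\e\big)\,dy\,dS\,dt .
\]
By \eqref{F}, the first term contributes $\iint\zeta X\Gamma_i$. We split the second at $y=L\e^2$.

On $\Sigma=(0,T)\times\pO\times(0,L)$ we have $\cC_i^\e\to\cC_i$ in $L^1$. Indeed, $\int_0^L|\cC_i^\e-\cC_i|\,ds$ tends to zero in measure, and it is dominated by $F_i^\e+\Gamma_i$, which converges in $L^1$.

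Put $W^\e=v+\lambda_\e\sigma^\e+\Phi^\e$, so that $Xu^\e=XW^\e$ at $y=\e^2s$. Both $W^\e$ and $XW^\e$ are bounded in $L^2(\Sigma)$. This holds at $s=0$ by Lemmas \ref{en} and \ref{con}, and the same lemmas bound
\[
\int|\partial_sW^\e|^2ds\le\e^2\int|(u^\e)'|^2dy,\qquad\int|\partial_sXW^\e|^2ds\le\e^2\int|(Xu^\e)'|^2dy
\]
after integration in $(t,x)$. Since $W^\e\to W:=v+\lambda q\Gamma+\Phi$ in measure,
\[
XW^\e\rightharpoonup XW=X(v+\lambda q\Gamma)+\frac{qs}{1+\kappa s}X\Gamma\qquad\text{in }L^2(\Sigma).
\]
The products $\sqrt{\cC_i^\e}\,XW^\e$ are bounded in $L^2$ by Lemma~\ref{con}, so they converge weakly to $\sqrt{\cC_i}\,XW$. Multiplying once more by $\sqrt{\cC_i^\e}$, we see that the inner part tends to $q\int_\Sigma\zeta\cC_iXW$.

By the Cauchy--Schwarz inequality, the outer part is at most
\[
C\Big(\iint\Big[\int\chi_\delta c_i\,dy+\int_L^\infty\cC_i\,ds\Big]\Big)^{1/2}+o(1),
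\]
which vanishes as $\delta\to0$ and $L\to\infty$. Finally, \eqref{ints} gives
\[
q\int_0^\infty\cC_iXW\,ds=\Gamma_iX(qv+\lambda q^2\Gamma)+\frac{\Gamma_i}\Gamma X\Gamma .
\]
This proves \eqref{j}. So (W1), (W2) and Theorem~\ref{main}(I) hold.

\medskip\noindent\textbf{Step 2. Kirchhoff's law.} Fix the number of vertices and a compact set of parameters $(t,\gamma)$. By Fubini's theorem, the mean over the parameters of $\|h\|^2_{L^2(\gamma)}$ is at most $C\|h\|^2_{L^2((0,T)\times\Omega)}$. For the polygonal part $\gamma_0$ of $\gamma$, only the norm on a compact subset of $\Omega$ is needed. Thus
\[
\widetilde K_\e(t,\gamma)=\sum_i\int_{\gamma_0}\big(|\nabla\sqrt{c_i^\e}|^2+|g_i^\e|^2\big)+K_\e(t,x)+K_\e(t,\tilde x)
\]
is bounded in $L^1$; for a loop the last two terms are omitted. By a diagonal argument we may assume that $\sqrt{c_i^\e}\to\sqrt{c_i}$ in $L^2(\gamma_0)$ for almost every $(t,\gamma)$.

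Consider the paths on which $Z>\theta$, and a subsequence along which $\widetilde K_\e(t,\gamma)$ is bounded. Then $c_i^\e\to c_i$ uniformly on $\gamma_0$. As in Step 5 of Lemma~\ref{1d},
\[
\int_{\gamma_0}(\nabla u^\e-E_\theta^\e)=-\int_{\gamma_0}\frac{\nabla\rho^\e}{Z^\e}\to0 .
\]
For a loop this gives $\oint_\gamma E_\theta^\e\to0$. For a bridge it gives
\[
\omega_\e(\tilde x)-\omega_\e(x)-\int_\gamma E_\theta^\e\to0,
\]
where the integral stays bounded.

Suppose that $u^S$ is defined at both ends. By Lemma~\ref{1d}(II), the two values are either the same infinity or both finite. In the first case (W3) holds. In the second, $\int_\gamma E_\theta^\e\to u^S(\tilde x)-u^S(x)$.

By $(*)$, these convergences of line integrals hold in measure on the corresponding sets of parameters. By Step 3 of Section~\ref{s4}, $\int_\gamma E_\theta^\e$ also converges weakly in $L^2$ on those sets, to $\int_\gamma E$. The two limits agree. Taking $\theta=1,\frac12,\frac13,\dots$ proves (W3).

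\medskip\noindent\textbf{Step 3. The energy inequality.} We may assume that the convergences in (I) and (II) hold almost everywhere. Fix a generic $t$. On the scale $y=\e^2s$, for $i\in I$,
\[
\psi-V_\e\to\Psi:=\frac2q\log(1+s),\qquad\e^2w_i\to w_*:=e^{-q(v+\Psi)} .
\]
In the interior, $w_i\to e^{-z_iv}$. The region $L\e^2<y<\delta$ contributes at most $C(\delta+1/L)+o(1)$ to $\mathcal R_\e$. So $\mathcal R_\e$ converges to the sum of its bulk and sublayer limits.

The integrands on the right of \eqref{split} are nonnegative. Apply Fatou's lemma in $\{y<L\e^2\}$ and in the complement of $\{y<\delta\}$, then let $L\to\infty$ and $\delta\to0$, and subtract $\lim\mathcal R_\e$. By neutrality, the bulk contributes $\sum_i\int(c_i\log c_i-c_i)$. The wall contributes the density
\[
\int_0^\infty\Big[\sum_{i\in I}\big(\cC_i\log\cC_i-\cC_i+q\cC_i(v+\Psi)\big)+\frac{(\partial_s\Phi)^2}2-\partial_s\Phi\,\partial_s\Psi\Big]ds+\frac\lambda2q^2\Gamma^2 .
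\]
The terms containing $\Psi$ cancel after an integration by parts, because $-\partial_s^2\Phi=q\sum_i\cC_i$. By \eqref{ints}, what remains is the surface density of $\cE_0$. Thus $\liminf\cE_\e(t)\ge\cE_0(t)$.

Finally, \eqref{poi} and (I) show that $\int_0^t\!\int\sigma^\e\partial_tv\to\int_0^t\!\int z_*\Gamma\,\partial_tv$. Together with \eqref{ei} and \eqref{lsc}, this proves \eqref{ei0}. \qed

\section{Binary electrolytes}\label{s6}

\begin{lemma}\label{hardy}
Let $0<\ell\le a$, $\sqrt r\in H^1(0,a)$ and $r\ge\frac12\min\{1,y/\ell\}$. Then $r(0)>0$, and
\[
\int_{\{r<1/16\}}\frac{dy}r+\ell\,1_{\{r(0)<1/16\}}\log\frac1{r(0)}\le C\ell^2\int_0^a|(\sqrt r)'|^2dy
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $M$ be the number of integers $k\ge2$ with $\min r<4^{-k}$. For each such $k$, the function $r$ passes from $4^{-k}$ to $4^{1-k}$ within $[0,8\ell4^{-k}]$. This contributes at least $1/(8\ell)$ to the integral on the right. The contributions come from disjoint sets, so $M\le8\ell\int|(\sqrt r)'|^2$.

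Each set $\{4^{-k-1}\le r<4^{-k}\}$ has length at most $2\ell4^{-k}$, so it contributes at most $8\ell$ to $\int dy/r$. Also $r\ge4^{-M-2}$, and $M\ge1$ if $r(0)<1/16$.
\end{proof}

\subsection{Proof of Theorem~\ref{bin}(I)}

In $\Omega$, (W2) gives $\partial_t(c_1/D_1+c_2/D_2)=\Delta(c_1+c_2)$, which is the stated heat equation. Since $c\ge0$, comparison in subdomains shows that, for $t>t_0\ge0$,
\begin{equation}\label{comp}
c(t)\ge\text{the heat flow of $c(t_0)$ with zero boundary values.}
\end{equation}
By Hopf's lemma, $c(t)$ is at least a positive multiple of $\operatorname{dist}(\cdot,\pO)$.

Apply Lemma~\ref{hardy} on normal lines to a multiple of $c(t)$. For almost every $t$ we find that $c>0$ almost everywhere on $\pO$, and that $1/c\in L^1(\Omega)$. Hence $E\in L^1(\Omega)$, almost every path is conducting, and $u^S$ is defined almost everywhere.

By the loop law, mollifications of $E$ have zero circulation. So $E=\nabla u$ with $u\in W^{1,1}(\Omega)$. By the bridge law, either $u-u^S$ is constant on $\pO$, or $u^S$ equals one and the same infinity almost everywhere.

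Since $c>0$ on the wall, $u^S$ is infinite only where $\Gamma=0$. It is then $-\infty$ on $S_-$ and $+\infty$ on $S_+$. So the second alternative forces one of $S_\pm$ to be empty and the total charge to vanish, which is excluded. In the first alternative $\Gamma>0$, and we normalize $u$ so that $u=u^S$. \qed

\subsection{Proof of Theorem~\ref{bin}(II)}

We use the relative entropy method \cite{Daf}. Bars denote quantities of the smooth solution. Put
\[
\bar\mu_i=\log\bar c_i+z_i\bar u,\qquad\bar\iota=-\sum_iz_iD_i\bar J_i,\qquad r=c/\bar c,\qquad R=\Gamma/\bar\Gamma,\qquad w=u-\bar u .
\]
The current $\bar\iota$ is divergence free.

\medskip\noindent\textbf{Step 1. The relative entropy inequality.} Let
\begin{align*}
\cH&=\cE_0-\bar\cE_0-\sum_i\int\bar\mu_i\,d(m_i-\bar m_i)\\
&=\sum_i\int_\Omega H(c_i|\bar c_i)+\int_{\pO}\Big(2H(\Gamma|\bar\Gamma)+\frac\lambda2z_*^2(\Gamma-\bar\Gamma)^2\Big).
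\end{align*}
Let $\xi_i=J_i/c_i$ in $\Omega$ and $\xi_i=j_i/\Gamma_i$ on $\pO$. Define $\bar\xi_i$ likewise; it is the gradient, or the tangential gradient, of $\bar\mu_i$. Put $\cD=\sum_iD_i\int|\xi_i-\bar\xi_i|^2dm_i$. By neutrality,
\[
\int_\Omega\big(|\nabla\sqrt r|^2+r|\nabla w|^2\big)\le C\cD .
\]
From \eqref{ei0}, and (W2) with $\zeta=\bar\mu_i$, we get for almost every $t$
\begin{equation}\label{rel}
\cH(t)+\int_0^t\cD\le\int_0^t\cQ,
\end{equation}
where
\[
\cQ=-\sum_iD_i\int(\xi_i-\bar\xi_i)\cdot\bar\xi_i\,dm_i-\sum_i\int\partial_t\bar\mu_i\,d(m_i-\bar m_i)+\int_{\pO}z_*(\Gamma-\bar\Gamma)\partial_tv .
\]
In particular $|\cQ|\le C(1+\cD_0^{1/2})$, so $\cQ\in L^1(0,T)$.

In $\Omega$ we have $c_i(\xi_i-\bar\xi_i)=\bar c_i\nabla r+z_ic_i\nabla w$. Integrating by parts and using the equations for $\bar c_i$, we find that the bulk part of $\cQ$ is
\[
\int_{\pO}\frac{\bar\iota\cdot\nu}{z_*}\,(r-1+z_*w)+\int_\Omega(r-1)\,\bar\iota\cdot\nabla w .
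\]
On $\pO$ put $\varphi=2(R-1)+\lambda z_*^2(\Gamma-\bar\Gamma)$. For the counterion,
\begin{gather*}
\Gamma(\xi_i-\bar\xi_i)=\bar\Gamma\nabla_S\varphi+\tfrac12\lambda z_*^2\nabla_S(\Gamma-\bar\Gamma)^2,\\
(\partial_t\bar\mu_i-z_*\partial_tv)(\Gamma-\bar\Gamma)=\varphi\,\partial_t\bar\Gamma .
\end{gather*}
By \eqref{L2} for $\bar\Gamma$, the surface part of $\cQ$ is $-\int_{\pO}\varphi\,\bar\iota\cdot\nu/z_*+O(\cH)$. Finally, \eqref{L3} gives
\begin{equation}\label{tr}
z_*w=2\log R-\log r+\lambda z_*^2(\Gamma-\bar\Gamma)\qquad\text{on }\pO .
\end{equation}
Adding the two parts, with $\Lambda(s)=s-1-\log s\ge0$, we obtain
\begin{equation}\label{Q}
\cQ\le C\cH+C\int_\Omega|r-1||\nabla w|+C\int_{\pO}\big(\Lambda(r)+\Lambda(R)\big).
\end{equation}

\medskip\noindent\textbf{Step 2. Localization in time.} Let $t_0\ge0$ be the largest time up to which $m=\bar m$, and suppose $t_0<T$. By \eqref{Q}, $\cQ\le0$ before $t_0$. So \eqref{rel} holds with integrals starting at $t_0$, and $\cH$ is as small as we wish on a short interval after $t_0$.

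Fix a small $\ell>0$. On a short interval after $t_0$ we also have
\[
r\ge\tfrac12\min\{1,\operatorname{dist}(\cdot,\pO)/\ell\}.
\]
To see this, choose a smooth function that vanishes on $\pO$ and lies between $\frac23\bar c(t_0)\min\{1,\operatorname{dist}/\ell\}$ and $\bar c(t_0)$. Its Dirichlet heat flow is continuous in time with values in $C^1(\overline\Omega)$, and \eqref{comp} applies. Lemma~\ref{hardy} now gives
\begin{equation}\label{small}
\int_{\Omega\cap\{r<1/16\}}\frac1r\le C\ell^2\cD,\qquad\int_{\pO\cap\{r<1/16\}}\log\frac1r\le C\ell\,\cD .
\end{equation}

\medskip\noindent\textbf{Step 3. Estimate of $\cQ$.} Let $\tau\in(0,1)$. For $s\ge1/16$, both $(s-1)^2/s$ and $\Lambda(s)$ are at most $C(\sqrt s-1)^2\le CH(s|1)$. Using Young's inequality, the trace inequality for $\sqrt r-1$, and \eqref{small}, we get
\begin{equation}\label{most}
\int_\Omega|r-1||\nabla w|+\int_{\pO}\Lambda(r)+\int_{\{R\ge1/16\}}\Lambda(R)\le(\tau+C_\tau\ell)\cD+C_\tau\cH .
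\end{equation}
There remains the set $U=\{R<1/16\}\subset\pO$, whose area is at most $C\cH$. By \eqref{tr} and \eqref{small},
\[
\int_U\Lambda(R)\le C\cH+C\ell\,\cD+C\int_U|w| .
\]

Let $w_0$ be the mean of $w$ over $\Omega_a=\{\operatorname{dist}(\cdot,\pO)>a\}$, where $r\ge\frac12$. On normal lines use $|w'|\le\tau rw'^2+1/(4\tau r)$ and \eqref{small}. In $\Omega_a$ use the trace and Poincar\'e inequalities. For every measurable $U'\subset\pO$ this gives
\[
\int_{U'}|w-w_0|\le(C\tau+C_\tau\ell^2)\cD+C_\tau|U'| .
\]
First take $\tau=1$ and $U'=\{1/16\le R\le16\}$. This set covers half of $\pO$ when $\cH$ is small. On it $|w|\le C+C|\log r|$, and $\int_{\pO}|\log r|\le C(1+\cD)$ by \eqref{most}. Hence $|w_0|\le C(1+\cD)$. Then take $U'=U$:
\[
\int_U|w|\le(C\tau+C_\tau\ell^2+C\cH)\cD+C_\tau\cH .
\]

Choose $\tau$ small, then $\ell$ small, and then the time interval short. We obtain $\cQ\le\frac12\cD+C\cH$. By \eqref{rel} and Gronwall's lemma, $\cH=0$ beyond $t_0$, a contradiction. Thus $m=\bar m$ on $[0,T]$. Then \eqref{rel} and \eqref{Q} give $\cD=0$, so $\nabla u=\nabla\bar u$. Every subsequence has this same limit, so the whole family converges. \qed

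\section{A connection to the EDL capacitance}\label{s7}

By Theorem~\ref{bin}(I), the surface charge $\sigma=z_*\Gamma$ of a binary electrolyte satisfies, at almost every time and wall point,
\[
u-v=\frac1{z_*}\log\frac{|z_*|\sigma^2}{2c}+\lambda\sigma .
\]
The differential capacitance $\mathsf C=\partial\sigma/\partial(u-v)$ per unit area, at fixed $c$, therefore obeys the series law
\begin{equation}\label{cap}
\frac1{\mathsf C}=\lambda+\frac2{z_*\sigma}.
\end{equation}
This law holds throughout the evolution and in any smooth geometry. The shape of the electrode enters only through $\sigma(t,x)$, which is determined by \eqref{L1}--\eqref{L3}.

The boundary concentration found in \cite{Lee} is the final state of this evolution.

\begin{corollary}
Let $n=2$, let $\pO=S_-$ be connected, and let $v$ be constant. Consider solutions on $[0,\infty)$ with $e_0<\infty$ and
\[
\int_\Omega pc_1^\e=A|\Omega|,\qquad\int_\Omega qc_2^\e=B|\Omega|,\qquad0<A<B .
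\]
Then every limit given by Theorem~\ref{main} satisfies, as $t\to\infty$,
\[
pm_1(t)\rightharpoonup A\,dx,\qquad qm_2(t)\rightharpoonup A\,dx+\frac{(B-A)|\Omega|}{|\pO|}\,dS .
\]
\end{corollary}

\begin{proof}
A diagonal argument gives a limit on $[0,\infty)$. The energy $\cE_0$ is bounded below, so \eqref{ei0} gives $d_k:=\int_k^{k+1}\cD_0\to0$. Since $j_2=(2+\lambda q^2\Gamma)\nabla_S\Gamma$, the dissipation controls $\int|\nabla\sqrt c|^2+\int|\nabla_S\sqrt\Gamma|^2$.

Anions are not adsorbed, so $\int_\Omega c=A|\Omega|$ and $\int_{\pO}q\Gamma=(B-A)|\Omega|$. Choose $t_k\in[k,k+1]$ with $\cD_0(t_k)\le d_k$. Poincar\'e's inequality gives the stated convergence along $t_k$. For $t\in[k,k+1]$, (W2) gives
\[
\Big|\int\zeta\,d\big(m_i(t)-m_i(t_k)\big)\Big|\le C\|\nabla\zeta\|_\infty\,d_k^{1/2},
\]
which completes the proof.
\end{proof}

\begin{remark}
In a ball of radius $R$ the limiting surface charge is $\sigma=R(B-A)/N$, the weight of the Dirac measure in \cite{Lee}. For $\lambda=0$, \eqref{cap} gives $R^{N-1}\mathsf C=qR^N(B-A)/(2N)$. This is the supremum of the sublayer capacitances computed there, with the normalization of area used in that paper.
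\end{remark}

\end{document}
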